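\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{{\cal E}}
\newcommand{\N}{{\cal N}}
\begin{document}

\title{The Sharp Stability Limit for Relativistic Charged Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How close can a stable charged fluid sphere come to an extremal black
hole? Anninos and Rothman found numerically, for a few families of
models, that radial instability intervenes first. We prove this for all
spheres with non-negative pressure and bounded adiabatic index, whatever
their density and charge distributions, and we locate the limit exactly.
Apart from pressureless dust, a radially stable sphere with adiabatic
index at most $\gamma$ has surface redshift and compactness
\[
z<\frac{49\gamma}{32}-2,\qquad \frac{M}{R}<\frac{49\gamma-64}{49\gamma-32}.
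\]
Both bounds are the best possible for every $\gamma>4/3$, and for
$\gamma\le4/3$ no sphere is stable. Beyond the limit we obtain a lower
bound on the growth rate. It is sharp as $|Q|/M\to1$, and near the
horizon it is asymptotic to the surface gravity of the black hole with
the same mass and charge. Stable spheres always have $|Q|<M$, but $|Q|/M$
can be arbitrarily close to one. In the Appendix we show that the maximum
redshift grows linearly with $\gamma$ for isentropic polytropes as well.

\vspace*{5mm}\noindent PACS: 04.40.Dg, 04.40.Nr, 04.70.Bw\\
Keywords: Extremal black holes, Charged fluid spheres, Radial stability,
Quasiblack holes.
\end{abstract}

%-----------------------------------------------------------------------------
\section{Introduction}
\label{sec1}
%-----------------------------------------------------------------------------
An extremal black hole differs from other static black holes in that
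regular equilibrium bodies can imitate it arbitrarily well. A neutral
fluid sphere must stay outside the Buchdahl radius $9M/4$. For charged
spheres the corresponding limit is Andr\'easson's inequality \cite{And09},
\begin{equation}
\sqrt M\le\frac{\sqrt R}{3}+\sqrt{\frac R9+\frac{Q^2}{3R}},\label{BA}
\end{equation}
which allows $R\to M$ as $|Q|\to M$. Such ``quasiblack holes'' can be
made of charged dust \cite{BW75} or of fluids with pressure
\cite{deF99,LZ10,ALZ13}. Kehle and Unger \cite{KU22,KU24} have shown that
charged scalar fields and charged collisionless matter can collapse
dynamically to an exactly extremal hole. It remains natural to ask
whether a body can approach that state slowly, through stable equilibria.

The equilibrium of charged spheres was formulated by Bekenstein
\cite{Bek71}. Chandrasekhar's pulsation theory \cite{Cha64} was extended
to them by Omote and Sato \cite{OS74} and by Glazer \cite{Gla79}. De
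Felice, Liu and Yu \cite{deF99} studied constant-density models and found
that these could approach the horizon stably only if the adiabatic index
diverged; their pulsation equation was later corrected \cite{AR01,BM14}.
Anninos and Rothman \cite{AR01} (henceforth AR) treated polytropes and
several charge distributions. They concluded that instability precedes
extremality in all their models, and called for a general proof. More
recently Masa, Lemos and Zanchin \cite{MLZ23} surveyed Guilfoyle's exact
solutions and reported that some quasiblack hole configurations can be
stable at moderate adiabatic index. These stability results are all
numerical and concern particular families. We know of no published limit
that holds for an arbitrary charge distribution. Although (\ref{BA}) is
often called a stability bound, it concerns only the existence of an
equilibrium.

In this paper we find such a limit and prove that it is sharp. The
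argument rests on two identities. The first (\S\ref{sec3}) writes
$M^2-Q^2$ as an integral of the pressure. The second (\S\ref{sec4}) gives
the energy of one particular displacement, and the density and charge
profiles cancel from it. Together they yield the stability limit and a
bound on the growth rate. In \S\ref{sec5} we construct spheres that come
arbitrarily close to the limit and are stable against all radial
perturbations.

%-----------------------------------------------------------------------------
\section{Field equations for charged spheres}
\label{sec2}
%-----------------------------------------------------------------------------
We use geometric units and write the static metric as
\begin{equation}
g=-e^{2\Phi}dt^2+e^{2\Lambda}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2).
\end{equation}
Let $\rho$ be the total energy density of the fluid, $p$ its pressure and
$q(r)$ the charge within radius $r$. The Einstein--Maxwell equations are
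\cite{Bek71,BM14}
\begin{align}
e^{-2\Lambda}(\Phi'+\Lambda')&=4\pi r(\rho+p),\label{E1}\\
e^{-2\Lambda}(1+2r\Phi')&=1+8\pi r^2p-\frac{q^2}{r^2},\label{E2}\\
e^{-2\Lambda}\left[\Phi''+\Phi'^2-\Phi'\Lambda'
 +\frac{\Phi'-\Lambda'}{r}\right]&=8\pi p+\frac{q^2}{r^4}.\label{E3}
\end{align}
The Bianchi identity then gives the Oppenheimer--Volkoff equation
\begin{equation}
p'=\frac{qq'}{4\pi r^4}-(\rho+p)\Phi',\label{OV}
\end{equation}
while (\ref{E1}) and (\ref{E3}) combine to
\begin{equation}
\left(r^2e^{\Phi-\Lambda}\Phi'\right)'
=e^{\Phi+\Lambda}\left[4\pi r^2(\rho+3p)+\frac{q^2}{r^2}\right].\label{Komar}
\end{equation}

By a \emph{sphere} we mean a solution on $0\le r\le R$ with the following
properties.
\begin{itemize}
\item The center is regular. The solution is smooth for $r<R$, and
$\Phi$, $\Lambda$, $\rho$, $p'$ and $q'$ are continuous up to $R$.
\item We have $\rho>0$ for $r<R$. The pressure is non-negative, is not
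identically zero, and vanishes at $R$.
\item At $R$ the solution joins, without a surface layer, the
Reissner--Nordstr\"om metric
$e^{2\Phi}=e^{-2\Lambda}=1-2M/r+Q^2/r^2$, where $Q=q(R)$.
\end{itemize}
No equation of state is imposed. Neither $\rho$ nor $p$ need be
monotonic, and the charge density may change sign. By (\ref{E1}) and
(\ref{Komar}), both $\Phi+\Lambda$ and $\Phi$ are strictly increasing.
The surface redshift is $z=e^{-\Phi(R)}-1$. A subscript $R$ will denote a
surface value.

%-----------------------------------------------------------------------------
\section{Integration of the equilibrium equations}
\label{sec3}
%-----------------------------------------------------------------------------
It is known that the equations for charged spheres become linear when the
free functions are suitably chosen; see Ivanov \cite{Iva02}. The
variables that suit our purpose are
\begin{equation}
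\begin{gathered}
V=e^\Phi,\qquad h=e^{\Phi+\Lambda},\qquad s=\int_0^rh\,dr,\\
a=rV,\qquad b=\frac{da}{ds}=e^{-\Lambda}(1+r\Phi').
\end{gathered}
\end{equation}
Here $s$ and $a$ are the radial distance and the area radius in the
spatial metric multiplied by $V^2$, a standard rescaling for static
fields. Note that $b>0$ and $h_R=1$.

We have $ab=re^{\Phi-\Lambda}+r^2e^{\Phi-\Lambda}\Phi'$. By (\ref{E1})
and (\ref{E2}), the derivative of the first term is
$h[1+4\pi r^2(p-\rho)-q^2/r^2]$. When (\ref{Komar}) is added, the density
and the charge cancel, and we get
\begin{equation}
(ab)'=h(1+16\pi r^2p),\qquad (a^2)'=2h\,ab.\label{lin}
\end{equation}
It follows that
\begin{equation}
X\equiv a^2(b^2-1)\qquad\mbox{satisfies}\qquad
X'=32\pi r^3p\,Vhb,\quad X(0)=0.\label{X}
\end{equation}
The matching conditions give $a_R^2=R^2-2MR+Q^2$ and $a_Rb_R=R-M$. Hence
\begin{equation}
M^2-Q^2=X_R=32\pi\int_0^Rr^3p\,Vhb\,dr.\label{MQ}
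\end{equation}

Thus $X\ge0$, $b\ge1$ and $b_R>1$. Since $\Phi'_R>0$ means $MR>Q^2$, the
mass is positive, and (\ref{MQ}) shows that $|Q|<M$. This explains why
the overcharged models of \cite{deF99,MLZ23} contain negative pressure.
Since $R>M$ and $a_R>0$, we also have $R>R_+$, where
$R_\pm=M\pm\sqrt{M^2-Q^2}$.

We record two more consequences. From $b^2=1+X/a^2$ and $X\le X_R$,
\begin{equation}
s_R=\int_0^{a_R}\frac{da}{b}\ge\int_0^{a_R}\frac{a\,da}{\sqrt{a^2+X_R}}
=R-R_+.\label{sR}
\end{equation}
Also, squaring $b$ allows (\ref{E2}) to be written as
\begin{equation}
\frac{q^2}{r^4}=e^{-2\Lambda}\Phi'^2+8\pi p-\frac{X}{r^4V^2}.\label{q}
\end{equation}

These steps can be reversed to construct spheres. Choose smooth functions
$h>0$ and $P\ge0$, both even in $r$ near the center, such that
\begin{equation}
h''(0)>0,\qquad h'>0\ \mbox{on }(0,R],\qquad h_R=1,\qquad P_R=0,
\qquad P\not\equiv0,\label{free}
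\end{equation}
and put $p=\epsilon P$. Integrate (\ref{lin}) from $a^2=ab=0$ at the
center. Set $V=a/r$ and $e^\Lambda=h/V$, and read off $\rho$ from
(\ref{E1}) and $q^2$ from (\ref{q}). Equation (\ref{E3}) then follows
from (\ref{lin}). We find $V^2=(s/r)^2+O(\epsilon r^2)$, so that
$\Lambda(0)=0$ and the center is regular. The conditions $h_R=1$ and
$p_R=0$ ensure the matching, with $M$ determined by $\Lambda_R$.

It remains to check that $\rho$ and $q^2$ are positive. At $\epsilon=0$,
\begin{equation}
b=1,\qquad V=\frac sr,\qquad r\Phi'=\frac{rh}{s}-1,\qquad
q=r-\frac sh=\frac1h\int_0^rrh'\,dr .\label{dust}
\end{equation}
This is Majumdar--Papapetrou dust \cite{BW75}, whose charge density
equals $\rho$. By (\ref{free}), $\rho$ and $q/r^3$ are positive on
$[0,R]$. For $\epsilon\ne0$ the last two terms of (\ref{q}) cancel at the
center, by (\ref{X}), and their sum is $O(\epsilon r^2)$. Therefore
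$\rho$ and $q^2/r^6$ are smooth in $r$ and $\epsilon$. For all small
$\epsilon>0$ we obtain a sphere with positive energy density and positive
charge density.

%-----------------------------------------------------------------------------
\section{Stability I: The Fundamental Mode}
\label{sec4}
%-----------------------------------------------------------------------------
Consider an adiabatic radial displacement $\xi(r)e^{-i\omega t}$ in which
each fluid element keeps its charge. The adiabatic index $\gamma(r)$ is
defined in terms of Lagrangian variations by
$\Delta p=\gamma p\,\Delta\rho/(\rho+p)$. We assume that $\gamma\ge1$ and
that $\gamma p$ is continuous on $[0,R]$. The function
$\zeta=r^2e^{-\Phi}\xi$ obeys the Sturm--Liouville equation
$(F\zeta')'+(H+\omega^2W)\zeta=0$, with
\begin{equation}
\begin{split}
F&=\frac{\gamma p\,e^{\Lambda+3\Phi}}{r^2},\qquad
W=\frac{(\rho+p)e^{3\Lambda+\Phi}}{r^2},\\
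H&=\frac{e^{\Lambda+3\Phi}}{r^2}\left[(\rho+p)\left(\Phi'^2
 -8\pi pe^{2\Lambda}-\frac{q^2e^{2\Lambda}}{r^4}\right)-\frac{4p'}{r}\right].
\end{split}\label{FHW}
\end{equation}
This is the pulsation equation of Glazer and of AR, in the form given in
Eqs.~(28)--(31) of \cite{BM14} and Eqs.~(35)--(40) of \cite{MLZ23}. The
fundamental frequency is given by the variational principle
\begin{equation}
\omega_0^2=\inf_\zeta\frac{\E[\zeta]}{\N[\zeta]},\qquad
\E=\int_0^R(F\zeta'^2-H\zeta^2)\,dr,\qquad
\N=\int_0^RW\zeta^2dr .\label{var}
\end{equation}
The infimum runs over nonzero $\zeta\in C^1[0,R]$ with $\zeta(0)=0$ and
$\zeta'=O(r^2)$. The surface condition $F\zeta'=0$ is a natural boundary
condition. It can be met by flattening $\zeta$ in a thin layer, so
imposing it does not change the infimum. We call a sphere \emph{stable}
if $\omega_0^2\ge0$. Otherwise its growth rate, measured in the time of a
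distant observer, is $\sqrt{-\omega_0^2}$.

The variables of \S\ref{sec3} simplify (\ref{FHW}) considerably. By
(\ref{E1}), $(\rho+p)e^{2\Lambda}=h'/(4\pi rh)$. By (\ref{q}), the factor
multiplying $\rho+p$ inside the square bracket equals
$e^{2\Lambda}[X/(r^4V^2)-16\pi p]$. Hence
\begin{equation}
F=\frac{\gamma p\,hV^2}{r^2},\qquad W=\frac{h'}{4\pi r^3},\qquad
H=\frac{XW}{r^4}-\frac{4V^2(hp)'}{r^3}.
\end{equation}
We integrate the last term by parts. The boundary terms vanish because
$p_R=0$ and $\zeta=O(r^3)$, and so
\begin{equation}
\E[\zeta]=\int_0^Rhp\left[\frac{\gamma V^2\zeta'^2}{r^2}
 -4\left(\frac{V^2\zeta^2}{r^3}\right)'\right]dr
 -\frac1{4\pi}\int_0^R\frac{\zeta^2}{r^7}\,Xh'\,dr.\label{energy}
\end{equation}

The trial function used in \cite{Cha64,deF99,AR01} is $\zeta=r^3$. The
last integral in (\ref{energy}) suggests $\zeta=r^{7/2}$ instead. For
this choice (\ref{lin}) and (\ref{X}) give
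\begin{gather*}
4(V^2r^4)'=4(a^2r^2)'=8r^3V^2+8r^3Vhb,\\
\frac1{4\pi}\int_0^RXh'\,dr=\frac{M^2-Q^2}{4\pi}-8\int_0^Rr^3p\,Vh^2b\,dr .
\end{gather*}
The two terms containing $b$ cancel in (\ref{energy}). What remains is
the exact identity
\begin{equation}
\E[r^{7/2}]=\int_0^R\left(\frac{49\gamma}{4}-8\right)p\,r^3V^2h\,dr
-\frac{M^2-Q^2}{4\pi}.\label{key}
\end{equation}
We define a mean adiabatic index and two abbreviations by
\begin{equation}
\bar\gamma=\frac{\int_0^R\gamma p\,r^3V^2h\,dr}{\int_0^Rp\,r^3V^2h\,dr},
\qquad\Gamma=\frac{49\bar\gamma}{32}-1,\qquad
J=32\pi\int_0^Rp\,r^3V^2h\,dr .
\end{equation}
Then $\Gamma>0$, and (\ref{key}) reads
$4\pi\E[r^{7/2}]=\Gamma J-(M^2-Q^2)$.

The integrand of $J$ is that of (\ref{MQ}) multiplied by $V/b$. The
stabilizing term therefore carries one more power of the redshift factor
than the destabilizing term, however small the pressure may be. Since
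$V<V_R$ and $a<a_R$ in the interior,
\begin{equation}
J=\int_0^R\frac Vb\,X'dr<V_R\int_0^{X_R}\frac{dX}{\sqrt{1+X/a_R^2}}
=\frac{2V_RX_R}{1+b_R}=\frac{M^2-Q^2}{Z},\label{J}
\end{equation}
where
\begin{equation}
Z\equiv\frac{1+b_R}{2V_R}
=\frac14\left[\frac1{\sqrt{1-R_+/R}}+\frac1{\sqrt{1-R_-/R}}\right]^2>1+z.
\label{Z}
\end{equation}
The second form follows from $V_R^2=(1-R_+/R)(1-R_-/R)$ and
$V_Rb_R=1-M/R$. The latter relation also shows that $1-M/R>1/(1+z)$.

Finally, $h'\ge0$ and (\ref{sR}) bound the denominator in (\ref{var}):
\begin{equation}
4\pi\N[r^{7/2}]=\int_0^Rr^4h'dr\le R^3\int_0^Rrh'dr=R^3(R-s_R)\le R^3R_+ .
\label{N}
\end{equation}
Equations (\ref{key})--(\ref{N}) prove our main result.

\begin{theorem}\label{t1}
Every stable sphere satisfies $Z<\Gamma$. In particular,
\begin{equation}
z<\frac{49\bar\gamma}{32}-2,\qquad
\frac MR<\frac{49\bar\gamma-64}{49\bar\gamma-32}.\label{main}
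\end{equation}
Every sphere with $Z\ge\Gamma$ is unstable, and
\begin{equation}
-\omega_0^2>\frac{M^2-Q^2}{R^3R_+}\left(1-\frac\Gamma Z\right)
=\kappa^2\left(\frac{R_+}{R}\right)^3\left(1-\frac\Gamma Z\right).
\label{rate}
\end{equation}
Here $\kappa=\sqrt{M^2-Q^2}/R_+^2$ is the surface gravity of the black
hole of mass $M$ and charge $Q$.
\end{theorem}

Any upper bound on $\gamma(r)$ may be used in place of $\bar\gamma$. For
$\gamma=5/3$, $2$ and $4$ we get $M/R<53/149$, $17/33$ and $33/41$. For
$\gamma=100$, the stiffest case in AR, the guaranteed gap between $R$ and
$M$ is less than one percent. This is consistent with their stability
curve appearing to reach the horizon.

As $R/R_+\to1$ we have $Z\to\infty$. Hence every sequence of spheres that
approaches the horizon with bounded $\bar\gamma$ is eventually unstable,
and
\begin{equation}
\liminf\frac{\sqrt{-\omega_0^2}}{\kappa}\ge1 .
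\end{equation}
For the models of \cite{MLZ23} that have positive pressure, stability at
a fixed adiabatic index therefore cannot persist all the way to the
quasiblack hole limit. (Their tension stars lie outside our hypotheses.)
A growth rate close to $\kappa$ was observed numerically by East
\cite{East25} for nearly extremal static shells of collisionless matter.
Equation (\ref{rate}) proves the corresponding lower bound for fluids.

The identity (\ref{key}) is useful even when $\bar\gamma$ is not bounded,
as may happen for self-bound matter. Suppose only that the speed of sound
does not exceed that of light, so that $\gamma p\le\rho+p$. For a stable
sphere, (\ref{key}) and the integral of (\ref{Komar}) give
\[
M^2-Q^2<\frac{49}{4}RV_R^2\int_0^R4\pi r^2(\rho+p)h\,dr
\le\frac{49}{4}V_R^2(MR-Q^2).
\]
Now $MR-Q^2=R(R-M)-R^2V_R^2$ and $RV_R<R-M$. Every stable causal sphere
therefore obeys
\begin{equation}
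\frac{M^2-Q^2}{(R-M)^2}<\frac{49}{4(1+z)} .\label{causal}
\end{equation}
When equality holds in (\ref{BA}), the left side of (\ref{causal}) equals
$1-(1+\sqrt{M/R})^{-2}$, which tends to $3/4$ at the extremal point. For
stable causal spheres it must instead tend to zero, the value for dust.

%-----------------------------------------------------------------------------
\section{Stability II: Sharpness of the Limit}
\label{sec5}
%-----------------------------------------------------------------------------
A single trial function can establish instability but not stability. To
show that Theorem \ref{t1} is sharp we must bound $\E$ from below for all
$\zeta$. Expanding the derivative in (\ref{energy}) gives
\begin{equation}
\E[\zeta]=\int_0^R\frac{hpV^2}{r^4}\left(B-8r\Phi'\zeta^2\right)dr
-\int_0^R\frac{X}{r^4}W\zeta^2dr,\label{energy2}
\end{equation}
where
\begin{equation}
B=\gamma(r\zeta')^2-8r\zeta\zeta'+12\zeta^2
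=\left(\gamma-\tfrac43\right)(r\zeta')^2+\tfrac43(r\zeta'-3\zeta)^2 .
\label{B}
\end{equation}
If $\gamma\le4/3$ everywhere, then $\zeta=r^3$ makes $B\le0$ and $\E<0$.
No distribution of charge can stabilize such a fluid.

We therefore take a constant $\gamma>4/3$. Then
$B\ge c_0[(r\zeta')^2+\zeta^2]$ for some $c_0(\gamma)>0$. Put
\begin{equation}
\mu=\frac{7\gamma-8}{2},\qquad k=\frac{7\gamma}{4\mu},
\qquad\mbox{so that}\qquad\mu(4-k)=8(\Gamma-1)>0 .\label{k}
\end{equation}
Since $2\mu-7\gamma=-8$ and $49\gamma/4-\mu(k+3)=12$, we have
\begin{equation}
r^{-k-4}B=\gamma r^{-k-4}\left(r\zeta'-\tfrac72\zeta\right)^2
+\mu\left(r^{-k-3}\zeta^2\right)' .\label{square}
\end{equation}
The square vanishes for $\zeta=r^{7/2}$. This suggests a nearly flat
interior with $p\propto r^{-k}$, enclosed by a thin layer that holds
almost all the mass and charge.

Set $R=1$. Fix a target redshift $z_0>0$ and write $v=1/(1+z_0)$. Let
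$\eta,\delta\in(0,1/4)$ and $r_1=1-\delta$. Let $P_\eta\le r^{-k}$ be a
smooth nonincreasing function on $[0,1]$ that is constant near the center
and equals $r^{-k}$ for $r\ge\eta$. Define $\chi=0$ for $r\le r_1$ and
$\chi=\exp[1-\delta/(r-r_1)]$ for $r>r_1$. We choose
\begin{equation}
P=(1-\chi)P_\eta,\qquad h=v+(1-v)\left[\delta r^2+(1-\delta)\chi\right].
\label{model}
\end{equation}
These functions satisfy (\ref{free}), so they define a sphere with
$p=\epsilon P$ for all small $\epsilon>0$. The fluid can be taken to be
an ideal gas, $\rho=\rho_{rm}+p/(\gamma-1)$, where $\rho_{rm}$ is the
rest-mass density and the specific entropy varies with radius. For small
$\epsilon$ we have $\rho_{rm}>0$, the dominant energy condition holds,
and the speed of sound is less than that of light.

We shall choose $\eta$ first, then $\delta$, and $\epsilon$ last. The
constants in the $O(\cdot)$ symbols below may depend on $\gamma$, $v$ and
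$\eta$, but not on $\delta$, $\epsilon$ or $\zeta$. By (\ref{dust}), once
$\epsilon$ is small enough,
\begin{equation}
V=v+O(\delta),\qquad b=1+O(\delta),\qquad
r\Phi'=\begin{cases}O(\delta),&r\le r_1,\\ O(1),&r\ge r_1.\end{cases}
\label{bg}
\end{equation}
Both $h$ and $V$ increase from the value $v$ at the center. From
(\ref{X}), $X=O(\epsilon r^4)$ everywhere, and
\begin{equation}
X=32\pi\epsilon\left[v^2I+O(\delta)\right]\quad(r\ge r_1),\qquad
I\equiv\int_0^1r^3P_\eta\,dr\le\frac1{4-k}.\label{XI}
\end{equation}

Now let $\zeta$ be any admissible function, and write
\[
\zeta_1=\zeta(r_1),\qquad D=\int_0^1Pr^{-4}B\,dr,\qquad
L=\ln\frac1{2\eta}.
\]
We first bound $\zeta_1$. Because
$c_0\int_\eta^{1/2}r^{-k-3}\zeta^2\,dr/r\le D$, there is a point
$r_0\in[\eta,1/2]$ with $r_0^{-k-3}\zeta(r_0)^2\le D/(c_0L)$. Integrating
(\ref{square}) from $r_0$ to $r_1$, and using $B\ge0$ elsewhere, gives
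\begin{equation}
\mu\zeta_1^2\le\left(1+\frac{\mu}{c_0L}\right)D.\label{trace}
\end{equation}

Next we show that $\zeta$ is nearly constant across the layer. There
$\chi\le(r-r_1)/\delta$, and so $P\ge(1-r)/\delta$. By the
Cauchy--Schwarz inequality,
\[
(\zeta(r)-\zeta_1)^2\le\int_{r_1}^r\frac{dr}{P}\int_{r_1}^rP\zeta'^2dr
\le\frac{\delta D}{c_0}\ln\frac{\delta}{1-r}.
\]
The logarithm has mean value one over the layer. Together with
(\ref{trace}) this yields
\begin{equation}
\frac1\delta\int_{r_1}^1\left|\zeta^2-\zeta_1^2\right|dr=O(\delta^{1/2})D.
\label{layer}
\end{equation}

We can now estimate each term of (\ref{energy2}). For $r\le r_1$ we have
$h'\le2\delta r$ and $P\ge1$, so this region contributes only
$O(\delta)D$ to $\N$. In the layer $h'=O(1/\delta)$ and
$\int h'dr=1-v+O(\delta)$. It follows from (\ref{bg})--(\ref{layer}) that
\begin{align}
4\pi\N&=(1-v)\zeta_1^2+O(\delta^{1/2})D,\\
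\int_0^1\frac X{r^4}W\zeta^2dr
 &=8\epsilon v^2I(1-v)\zeta_1^2+\epsilon\,O(\delta^{1/2})D,\label{XW}\\
\int_0^1\frac{hpV^2}{r^4}\left(B-8r\Phi'\zeta^2\right)dr
 &\ge\epsilon v^3D-\epsilon\,O(\delta)D .
\end{align}
By (\ref{XI}), $(M^2-Q^2)\N$ has the same expansion as (\ref{XW}).
Moreover, (\ref{k}), (\ref{XI}) and (\ref{trace}) give
\[
8I\zeta_1^2\le\left(1+\frac{\mu}{c_0L}\right)\frac{D}{\Gamma-1}.
\]
Since $(1-v)/v=z_0$, for any fixed $\lambda\ge-1$ we obtain
\begin{equation}
\E-\lambda(M^2-Q^2)\N\ge\epsilon v^3D\left[1-\frac{(1+\lambda)z_0}{\Gamma-1}
\left(1+\frac{\mu}{c_0L}\right)-O(\delta^{1/2})\right].
\end{equation}
If $(1+\lambda)z_0<\Gamma-1$, the bracket becomes positive when first
$\eta$ and then $\delta$ is taken small. Furthermore, as $\delta$ and
$\epsilon$ tend to zero we have $z\to z_0$, $M=1-V_Rb_R\to1-v$ and
$M^2-Q^2\to0$. Restoring $R$, we have proved the following.

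\begin{theorem}\label{t2}
Let $\gamma>4/3$, $z_0>0$ and
\[
\lambda<\frac1{z_0}\left(\frac{49\gamma}{32}-2\right)-1 .
\]
There are smooth spheres of constant adiabatic index $\gamma$, with $z$
arbitrarily close to $z_0$ and $Q/M$ arbitrarily close to one, for which
\[
\omega_0^2\ge\lambda\,\frac{M^2-Q^2}{R^4}.
\]
They are causal, obey the dominant energy condition, and have
nonincreasing pressure and positive charge density.
\end{theorem}

If $z_0<49\gamma/32-2$ we may take $\lambda>0$. The spheres are then
strictly stable, and $M/R$ is arbitrarily close to $z_0/(1+z_0)$. Thus,
among stable spheres with adiabatic index at most $\gamma$,
\begin{equation}
\sup z=\frac{49\gamma}{32}-2,\qquad
\sup\frac MR=\frac{49\gamma-64}{49\gamma-32},\qquad
\sup\frac{|Q|}{M}=1\label{sup}
\end{equation}
for every $\gamma>4/3$. None of these values is attained. Note that
$\sup z$ tends to $1/24$ as $\gamma$ decreases to $4/3$, although no
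sphere with $\gamma=4/3$ is stable.

If $z_0>49\gamma/32-2$, then $Z\to1+z_0$ and $R_+/R\to z_0/(1+z_0)$ along
our family. In units of $(M^2-Q^2)/R^4$, the right side of (\ref{rate})
tends to $1-(\Gamma-1)/z_0$. Theorem \ref{t2} supplies spheres for which
$-\omega_0^2$ exceeds this value by as little as we please. The
growth-rate bound is therefore sharp as well, at each such redshift, in
the limit $|Q|/M\to1$.

%-----------------------------------------------------------------------------
\section{Conclusions}
\label{sec6}
%-----------------------------------------------------------------------------
The instability that AR found in particular models is general. A charged
fluid sphere with non-negative pressure and bounded adiabatic index
cannot approach an extremal black hole through stable equilibria, and
(\ref{sup}) says exactly how far it can go. The obstruction lies in the
redshift, since the charge-to-mass ratio of a stable sphere can be as
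close to one as desired. Pressureless Majumdar--Papapetrou dust is
neutrally stable at every redshift \cite{OS74}. Beyond the limit
(\ref{main}), however, every neighboring equilibrium with a small
positive pressure is unstable.

These results concern linear radial perturbations. That is enough to
prove instability, but we make no claim about nonradial perturbations of
the examples in \S\ref{sec5}. We have not determined the best bound at a
fixed value of $|Q|/M<1$, nor the best constant for isentropic matter.
Nor do the theorems forbid the dynamical formation of extremal holes
\cite{KU22,KU24}. They exclude the quasistatic route to them.

%-----------------------------------------------------------------------------
\section*{Appendix: A note on isentropic polytropes}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
%-----------------------------------------------------------------------------
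The spheres of \S\ref{sec5} have an entropy gradient. AR considered
instead the polytropes
\begin{equation}
p=K\rho_{rm}^\gamma,\qquad\rho=\rho_{rm}+\frac{p}{\gamma-1},\label{poly}
\end{equation}
with $K$ constant throughout the sphere. Theorem \ref{t1} applies to
these. We show here that its linear dependence on $\gamma$ is still the
correct one.

In terms of $s$, equations (\ref{E1}) and (\ref{lin}) read
\[
\frac{d^2r}{ds^2}=-\frac{4\pi(\rho+p)r^3}{a^2},\qquad
\frac{d^2(a^2)}{ds^2}=2+32\pi r^2p .
\]
Put $w=s_R$, $x=s/w$, $r=xU$ and $a^2=w^2x^2A$, and choose the unit of
length so that $U(0)=1$. The regular solutions are those of the Volterra
system
\begin{equation}
\begin{split}
U&=1-4\pi\int_0^xt\left(1-\frac tx\right)(\rho+p)\frac{U^3}{A}\,dt,\\
A&=1+\frac{32\pi}{x^2}\int_0^x(x-t)\,t^2U^2p\,dt .
\end{split}\label{Volt}
\end{equation}
Let a dot denote $d/dx$, and write $y=\dot r$. Then $h=w/y$ and
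$V=w\sqrt A/U$. The condition $h_R=1$ fixes $w=y(1)$.

With $n=1/(\gamma-1)\le1/2$ we prescribe
\[
\rho_{rm}=\alpha(1-x^2)^n,\qquad p=\epsilon P,\qquad P=(1-x^2)^{n+1}.
\]
This satisfies (\ref{poly}) with $K=\epsilon\alpha^{-\gamma}$. The
kernels in (\ref{Volt}) are bounded, and the sources depend continuously
in $L^1$ on $(\alpha,n,\epsilon)$. The solution therefore depends
continuously on these parameters in $C^1[0,1]$, including at $n=0$.

For $n=\epsilon=0$, $U$ is the Lane--Emden function of index three with
argument $x\sqrt{4\pi\alpha}$. That function has a first zero, at which
its slope is negative. Hence there is an $\alpha_1$ such that $U$ has a
positive lower bound on $[0,1]$ for $0\le\alpha\le\alpha_1$, while
$y(1)<0$ at $\alpha=\alpha_1$. Both properties persist for small $n$.
Since $y(1)=1$ at $\alpha=0$, every value $w\in(0,1/2]$ is taken for some
$\alpha\le\alpha_1$. For that $\alpha$, the relation
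$-\dot y=4\pi\rho_{rm}xU^3$ gives $y\ge w$ and $2\pi\alpha\ge1-w\ge1/2$.

Now turn on a sufficiently small $\epsilon>0$, and continue to write $w$
for the slightly changed value of $y(1)$. As $\epsilon\to0$, $\dot\Phi/x$
converges uniformly to $-\dot U/(xU)$, which has a positive lower bound.
The last two terms of (\ref{q}) again sum to $O(\epsilon x^2)$. Thus
$q^2/r^6>0$, the derivative $q'$ is continuous by (\ref{OV}), and we have
a sphere. By (\ref{MQ}), $Q/M\to1$ as $\epsilon\to0$.

Below, $\asymp$ and $\lesssim$ involve constants independent of $\gamma$,
$w$ and $\epsilon$. We have $-\dot y\asymp-\dot P$, and therefore
\begin{equation}
\begin{gathered}
r\asymp x,\qquad V\asymp w,\qquad y\asymp w+P,\\
\dot\Phi\lesssim x,\qquad X\lesssim\epsilon w^2x^4,\qquad
0\le\dot h\lesssim1/w .
\end{gathered}\label{comp}
\end{equation}
For an admissible $\zeta$ put
$\tilde D=\int_0^1P\dot\zeta^2x^{-2}y^{-2}dx$. The Cauchy--Schwarz
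inequality and $P\ge(1-x)^{3/2}$ give
\[
\zeta(x)^2\le\tilde D\int_0^x\frac{t^2y^2}{P}\,dt
\lesssim\tilde D\,x^3\left(1+\frac{w^2}{\sqrt{1-x}}\right).
\]
Using $\int_0^1\dot h\,dx\le1$ for the first term and $\dot h\lesssim1/w$
for the second, we find
\[
4\pi\N=\int_0^1\frac{\zeta^2}{r^3}\,\dot h\,dx\lesssim\tilde D,\qquad
\int_0^1\frac{\zeta^2}{x^2}\,dx\lesssim\tilde D .
\]

In (\ref{energy2}) we have $h\,dr=w\,dx$. By (\ref{B}) and (\ref{comp}),
the term containing $B$ is at least a constant times
$\gamma\epsilon w^3\tilde D$. The term containing $\Phi'$ is
$\lesssim\epsilon w^3\tilde D$ in magnitude, because $P/y$ is bounded.
The last term is $\lesssim\epsilon w^2\N$ in magnitude. Hence
\begin{equation}
\E\ge\epsilon w^2(c_1\gamma w-c_2)\tilde D
\end{equation}
with absolute constants $c_1,c_2>0$. For large $\gamma$ we may choose $w$
close to $2c_2/(c_1\gamma)$. Then $\omega_0^2>0$ and
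$1+z=1/V_R\asymp\gamma$. This proves our last statement.

\begin{theorem}\label{t3}
There are constants $c>0$ and $\gamma_0$ such that, for every
$\gamma\ge\gamma_0$, there exist strictly stable polytropic spheres
(\ref{poly}) with $z\ge c\gamma$ and with $Q/M$ arbitrarily close to one.
\end{theorem}

Together with Theorem \ref{t1}, this shows that the infimum of $1-M/R$
over stable charged polytropes is of order exactly $1/\gamma$ for large
$\gamma$.

\end{document}
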